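\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\SA}{\mathsf{SA}}
\newcommand{\LF}{\mathsf{LF}}
\newcommand{\Lstr}{\mathsf{L}}
\newcommand{\Fstr}{\mathsf{F}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\select}{\mathsf{select}}
\newcommand{\occ}{\mathsf{occ}}
\newcommand{\code}{\mathsf{code}}
\newcommand{\cmp}{\mathsf{cmp}}

\title{A Simpler and Smaller FM-index\\ for Palindrome Pattern Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In palindrome pattern matching (pal-matching), a pattern occurs wherever a
substring of the text has its palindromes at the same places as the pattern does.
For a text of length $n$ over $\sigma$ characters, Nagashita and I [CPM 2023]
gave an index of $2n \lg \min(\sigma, \lg n) + 2n + o(n)$ bits that counts the
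$\occ$ occurrences of a pattern of length $m$ in $O(m)$ time.
With $\frac{n}{\Delta} \lg n + n + o(n)$ more bits, for any chosen
$\Delta \in \{1, \dots, n\}$, it locates them in $O(m + \Delta \occ)$ time.
We give a short proof of these results that relies only on Manacher's algorithm
and on rank and select for bit vectors.
Each suffix is labeled with the number of failed attempts to find a palindrome at
its beginning, and the labels are stored in unary.
The proof also lowers the size of the counting index to $4n + o(n)$ bits,
whatever the alphabet.
\end{abstract}

\section{Introduction}\label{sec:intro}
A string that equals its own reversal is called a palindrome.
Although a string may contain quadratically many occurrences of palindromes,
they are all described by the longest palindrome around each center, and this
description can be computed in linear time~\cite{Manacher}.

I, Inenaga and Takeda~\cite{IIT} proposed to compare strings by this structure
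alone. Two equally long strings \emph{pal-match} if the same intervals of
positions spell palindromes in both. An index of a text $T$ of length $n$ has to
count or locate the substrings of $T$ that pal-match a query pattern $P$ of
length $m$. The suffix tree of~\cite{IIT} does so in $O(n \lg n)$ bits.
The PalFM-index of Nagashita and I~\cite{NI} needs only
$2n \lg \min(\sigma, \lg n) + 2n + o(n)$ bits on an alphabet of size $\sigma$,
and counts in $O(m)$ time. A further $\frac{n}{\Delta} \lg n + n + o(n)$ bits
let it report each occurrence in $O(\Delta)$ time.

Much of the proof in~\cite{NI} serves to make \emph{every} symbol of the index
small. The palindromes at one end of a string are grouped by the character next
to them. One must then show that there are few groups, which uses periodicity,
that pal-matching preserves the groups, that group numbers order strings as the
lengths of shortest palindromes do, and that all these quantities can be computed
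in linear time. The search has two cases, one of which needs range counting and
a range maximum structure.

In this paper, we only ask the symbols to be small \emph{in total}.
When a character is prepended to a string, we try to extend the
prefix-palindromes of that string, shortest first, and record the number of
failures before the first success. This number is invariant under pal-matching by
its definition. It can be large, but each failure exposes a different maximal
palindrome, so the sum is linear. Groups and periodicity are no longer needed,
one pass with a stack prepares the pattern, and one comparison lemma yields both
the LF-mapping and a single rank/select formula for the search.
Theorems~\ref{theo:count} and~\ref{theo:locate} recover the two main theorems
of~\cite{NI} and reduce the size of the counting index to $4n + o(n)$ bits.
They use no earlier result other than the classical Theorems~\ref{theo:manacher}
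and~\ref{theo:bits}.

\subsection{Related work}
The closest work is~\cite{NI}, and we know of no other proof of its theorems.
From it we keep the order of the suffixes, although we define it differently, and
the insight that the shortest non-trivial palindrome is the one to look at.
Lemma~\ref{lem:label} is a form of that insight and is proved by the same kind of
reflection. The use of two strings $\Lstr$ and $\Fstr$ comes from the
FM-index~\cite{FM}, by way of Kim and Cho's index for parameterized
matching~\cite{KCparam}.

The design of our data structure is borrowed from Kim and Cho's $(3n+o(n))$-bit
index for Cartesian tree matching~\cite{KCcart}; see also their index for
order-isomorphic matching~\cite{KCorder}. We owe to it the level-wise unary
storage of labels with a linear sum, the search for labels that are equal to or
at least a given value, and the idea of saving a predictable top level of
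$\Fstr$. A level-wise layout also underlies directly addressable
codes~\cite{BLN}. We prove what we need of these techniques.
Our contribution is a label that makes them applicable to pal-matching, together
with its analysis.

Itzhaki~\cite{Itzhaki} and Mieno, I and Stancanelli~\cite{MIS} store all maximal
palindromes of a string in $O(n)$ bits. Their structures return the palindrome at
a given center and do not address pattern searching.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
We write $[i..j]$ for the set of integers from $i$ to $j$, and $[k..\infty)$ for
the set of integers that are at least $k$. For a string $w = w[1] \cdots w[|w|]$,
let $w[i..j] = w[i] \cdots w[j]$, which is the empty string if $i > j$.
We abbreviate $w[1..j]$ to $w[..j]$ and $w[i..|w|]$ to $w[i..]$.
A \emph{run} is a maximal block of equal symbols.
In lexicographic order a string comes after its proper prefixes.

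Strings of length at most one count as palindromes.
A palindrome $w[i..j]$ has \emph{center} $(i+j)/2$, and the longest one with a
given center is called \emph{maximal}.
We write $x \approx y$ if $x$ and $y$ pal-match, that is, if $|x| = |y|$ and
$x[i..j]$ is a palindrome exactly when $y[i..j]$ is, for all $i$ and $j$.
An \emph{occurrence} of $P$ is a position $i \le n-m+1$ with
$T[i..i+m-1] \approx P$. We may assume $1 \le m \le n$ and $n \ge 4$.

We work on a word RAM with $\Omega(\lg n)$-bit words, on which two characters can
be tested for equality in constant time. As in~\cite{NI}, the size of an index
does not include the $O(m)$ words used while answering a query.

\subsection{Toolbox}
For a string $A$ and a set $K$ of symbols, $\rank_A(p, K)$ is the number of
entries of $A[..p]$ that belong to $K$, and $\select_A(r, K)$ is the position of
the $r$-th entry of $A$ that belongs to $K$. We omit the braces of a singleton.

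\begin{theorem}[\cite{Manacher}]\label{theo:manacher}
  The maximal palindromes at all centers of a string $w$ can be found in
  $O(|w|)$ time. Afterwards, one look-up tells whether a given substring
  $w[i..j]$ is a palindrome.
\end{theorem}

\begin{theorem}[\cite{Jacobson,Clark}]\label{theo:bits}
  A bit vector of length $N$ can be stored in $N + o(N)$ bits so that access,
  $\rank$ and $\select$ take $O(1)$ time.
\end{theorem}

Let $A$ be a string of $n$ non-negative integers. Its \emph{level} $U_k$ is the
bit vector that lists, for the entries $A[p] \ge k$ from left to right, a $0$ if
$A[p] = k$ and a $1$ if $A[p] > k$. The \emph{unary layout} of $A$ is
$U = U_0 U_1 U_2 \cdots$, which has length $n + \sum_p A[p]$.

\begin{lemma}\label{lem:unary}
  Suppose that access, $\rank$ and $\select$ on $U$ take $O(1)$ time.
  Then $A[p]$ can be read in $O(1 + A[p])$ time. If $K$ is $\{k\}$ or
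  $[k..\infty)$, then $\rank_A(p, K)$ and $\select_A(r, K)$ take $O(1 + k)$ time.
\end{lemma}
\begin{proof}
  Let $o_k = |U_0 \cdots U_{k-1}|$ and $d(q) = n + \rank_U(q, 1)$.
  The ones of $U_k$ correspond, in order, to the bits of $U_{k+1}$, and
  $|U_0| = n$. Hence $d(o_k + p) = o_{k+1} + \rank_{U_k}(p, 1)$ for
  $0 \le p \le |U_k|$. By induction, $k$ applications of $d$ give
  \[
    d^k(0) = o_k \qquad\text{and}\qquad d^k(p) = o_k + \rank_A(p, [k..\infty)).
  \]
  This answers $\rank$ for $[k..\infty)$, and subtracting the answer for
  $[k+1..\infty)$ gives that for $\{k\}$. Also, $A[p]$ is the least $k$ with
  $U[d^k(p)] = 0$.
  For $\select$, the level-$k$ bit of the wanted entry is at $q = o_k + r$ if
  $K = [k..\infty)$, and at $q = \select_U(\rank_U(o_k, 0) + r, 0)$ if
  $K = \{k\}$. Repeating $q \leftarrow \select_U(q - n, 1)$ for $k$ steps leads
  to its bit in $U_0$, whose position is the answer.
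\end{proof}

\subsection{FM-index}
An FM-index~\cite{FM} thinks of the suffixes of $T$ as sorted \emph{rows}, so that
the occurrences of a pattern fill an interval of rows. \emph{Backward search}
finds this interval by prepending the characters of the pattern one at a time.
The \emph{LF-mapping} leads from the row of $T[i..]$ to that of $T[i-1..]$, and is
iterated to reach a row whose text position has been stored.
Section~\ref{sec:index} carries out this plan for pal-matching.

\section{Encodings for pal-matching}\label{sec:enc}
Let $x$ be a non-empty string. A position $j \in [2..|x|]$ is a \emph{candidate}
of $x$ if $x[2..j-1]$ is a palindrome. The candidate \emph{succeeds} if
$x[1] = x[j]$, or equivalently if $x[..j]$ is a palindrome, and \emph{fails}
otherwise. Let $g(x)$ be the number of candidates. We define the \emph{label} of
$x$ by
\[
  \lambda(x) = \text{the number of candidates before the first successful one,}
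\]
with $\lambda(x) = g(x)$ if all of them fail.
For example, $\mathtt{abbabbcbc}$ has the candidates $2, 3, 4, 7$. The first
success is at $4$, so the label is $2$. The candidates $2, 3, 4$ of
$\mathtt{abbcbc}$ all fail, so its label is $3$.

Two facts follow directly from the definition. First, if
$x[2..] \approx y[2..]$, then $x$ and $y$ have the same candidates. Second, the
candidates of a non-empty prefix $x[..\ell]$ are those of $x$ up to $\ell$, with
the same outcomes, and so
\begin{equation}\label{eq:prefix}
  \lambda(x[..\ell]) = \min\bigl(\lambda(x),\, g(x[..\ell])\bigr).
\end{equation}

The label carries all the information that the first character adds.
\begin{lemma}\label{lem:label}
  Let $x$ and $y$ be non-empty strings with $x[2..] \approx y[2..]$.
  Then $x \approx y$ iff $\lambda(x) = \lambda(y)$.
\end{lemma}
\begin{proof}
  The label depends only on which substrings are palindromes, which gives one
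  direction. Now let $\lambda(x) = \lambda(y)$. By symmetry it suffices to show
  that if $x[..j]$ is a palindrome with $j \ge 2$, then so is $y[..j]$.

  Let $s \le j$ be the first successful candidate of $x$. As $y$ has the same
  candidates and the same label, $s$ succeeds in $y$ too. We are done if $s = j$,
  so let $s < j$. The mirror image $x[j-s+1..j]$ of $x[..s]$ in $x[..j]$ is a
  palindrome, and so is $x[2..j-1]$. Both lie in $x[2..]$, so their counterparts
  in $y$ are palindromes. Reflecting in $y[..s]$, $y[2..j-1]$ and $y[j-s+1..j]$
  in turn, we get
  \[
    y[1] = y[s] = y[j-s+1] = y[j].
  \]
  Thus the palindrome $y[2..j-1]$ extends to $y[..j]$.
\end{proof}

To order strings we simply write out their whole palindromic structure.
Let $\code(w)$ be the concatenation of $|w|$ blocks of bits, where block $j$ has
one bit for each of $w[j..j], w[j-1..j], \dots, w[1..j]$, in this order: $0$ for a
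palindrome and $1$ otherwise. Codes are never stored or computed by a query.
Clearly, $\code(x)$ is a prefix of $\code(y)$ iff $x$ pal-matches a prefix of $y$.
Moreover, block $j+1$ of $\code(w)$ is block $j$ of $\code(w[2..])$ followed by
one more bit. Using lexicographic order, put
\[
  \cmp(y, x) =
  \begin{cases}
    -1 & \text{if $\code(y)$ is smaller than $\code(x)$,}\\
    0  & \text{if $\code(x)$ is a prefix of $\code(y)$,}\\
    1  & \text{otherwise.}
  \end{cases}
\]
For fixed $x$, this value never decreases as $\code(y)$ increases.
Finally, for non-empty $x$ let
\[
  K(x) = \{k \ge 0 : \min(k, g(x)) = \lambda(x)\} =
  \begin{cases}
    \{\lambda(x)\}       & \text{if a candidate of $x$ succeeds,}\\
    [\lambda(x)..\infty) & \text{otherwise.}
  \end{cases}
\]
The correctness of the index rests on the next lemma.

\begin{lemma}\label{lem:cmp}
  Let $x$ and $y$ be non-empty strings.
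  \begin{enumerate}
    \item[(a)] If $\cmp(y, x) = 0$, then $\lambda(y) \in K(x)$.
    \item[(b)] If $\lambda(y) \in K(x)$, then
      $\cmp(y, x) = \cmp(y[2..], x[2..])$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) Here $x \approx y[..|x|]$, so~\eqref{eq:prefix} gives
  $\lambda(x) = \lambda(y[..|x|]) = \min(\lambda(y), g(x))$.

  (b) Take the largest $\ell \in [1..\min(|x|, |y|)]$ with
  $x[2..\ell] \approx y[2..\ell]$. Then $x[..\ell]$ and $y[..\ell]$ have the same
  number $h \le g(x)$ of candidates. From $\min(\lambda(y), g(x)) = \lambda(x)$
  we get $\min(\lambda(y), h) = \min(\lambda(x), h)$. By~\eqref{eq:prefix} and
  Lemma~\ref{lem:label}, it follows that $x[..\ell] \approx y[..\ell]$.

  If $\ell = |x|$, both comparisons therefore give $0$, and if
  $\ell = |y| < |x|$, both give $-1$. Otherwise the codes of $x[2..]$ and $y[2..]$
  first differ in block $\ell$. The codes of $x$ and $y$ agree on their first
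  $\ell$ blocks and continue with precisely these two differing blocks, so the
  same pair of bits decides both comparisons.
\end{proof}

\section{Computational results for the labels}\label{sec:comp}
We show that the labels of all suffixes of a string have a linear sum and can be
computed in linear time.

\begin{lemma}\label{lem:sum}
  Every string $w$ satisfies
  $\sum_{i=1}^{|w|} \max(\lambda(w[i..]) - 1, 0) \le |w|$.
  In particular, $\sum_{i=1}^{|w|} \lambda(w[i..]) \le 2|w|$.
\end{lemma}
\begin{proof}
  If $\lambda(w[i..]) > 0$, the first candidate of $w[i..]$ fails, which means
  $w[i] \ne w[i+1]$. Each of the other $\lambda(w[i..]) - 1$ counted failures
  gives a non-empty palindrome $w[i+1..j-1]$ with $w[i] \ne w[j]$.
  This palindrome is maximal, so its center $c$ determines $i$ and $j$.
  It remains to show that at most $|w|$ centers arise.

  The middle one or two characters of the palindrome lie in a single run
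  $w[p..q]$, so $p \le c \le q$. If $c > (p+q)/2$, the maximal palindrome at $c$
  is a proper suffix of this run, which contradicts $w[i] \ne w[i+1]$.
  Hence $c$ is one of the $q - p + 1$ values
  $p, p + \frac12, \dots, \frac{p+q}{2}$. The lengths of the runs add up to $|w|$.
\end{proof}

\begin{lemma}\label{lem:stack}
  Given a string $w$, we can compute $\lambda(w[i..])$ and $K(w[i..])$ for all
  $i \in [1..|w|]$ in $O(|w|)$ total time.
\end{lemma}
\begin{proof}
  Apply Theorem~\ref{theo:manacher} and start with an empty stack of centers.
  In round $i$, for $i = |w|, \dots, 1$, consider a center $c > i$ and let
  $j = 2c - i$. Call $c$ a \emph{candidate} if $j \le |w|$ and $w[i+1..j-1]$ is a
  palindrome, and \emph{successful} if in addition $w[i] = w[j]$.
  These centers correspond, in order, to the candidates of $w[i..]$, and each
  test takes $O(1)$ time. The round is as follows.
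  \begin{enumerate}
    \item Push $i + 1$ and then $i + \frac12$.
    \item Pop until the stack is empty or its top is successful.
      Let $k$ be the number of candidates popped.
    \item Report the label $k$. Report the set $[k..\infty)$ if the stack is
      empty, and $\{k\}$ otherwise.
  \end{enumerate}
  The centers increase from the top of the stack to the bottom. So the report is
  correct provided that every candidate $c$ of round $i$ is on the stack after
  step~1. It has certainly been pushed by then. In any earlier round $i' > i$ in
  which it was on the stack, $w[i'..2c-i']$ was a central part of the palindrome
  $w[i+1..2c-i-1]$. Thus $c$ was successful in that round and was not popped.

  Only $2|w|$ centers are ever pushed, which gives the time bound.
\end{proof}

\section{A simpler PalFM-index}\label{sec:index}
Sort the $n+1$ suffixes of $T$, including the empty one, by their codes, and let
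$T[\SA[p]..]$ be the suffix in row $p$. We define two strings of length $n+1$ by
\[
  \Fstr[p] = \lambda(T[\SA[p]..]), \qquad \Lstr[p] = \lambda(T[\SA[p]-1..]),
\]
except that $\Fstr[p] = \$$ if $\SA[p] = n+1$ and $\Lstr[p] = \$$ if
$\SA[p] = 1$. In other words, each non-empty suffix $y$ writes its label into
$\Fstr$ in its own row, and into $\Lstr$ in the row of $y[2..]$.
Figure~\ref{fig:example} shows an example.

For $\SA[p] > 1$, let $\LF(p)$ be the row of $T[\SA[p]-1..]$.
The \emph{$x$-interval} of a string $x$ consists of the rows of the suffixes $y$
with $\cmp(y, x) = 0$. These come after all rows with value $-1$ and before all
rows with value $1$. The occurrences of $P$ are the $\SA$-values in the
$P$-interval.

\begin{figure}[t]
  \centering
  \begin{tabular}{c|cccccccccc}
    $p$        & 1  & 2 & 3 & 4 & 5 & 6  & 7 & 8 & 9 & 10 \\ \hline
    $\SA[p]$   & 10 & 9 & 2 & 5 & 8 & 1  & 4 & 7 & 3 & 6  \\
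    $\Fstr[p]$ & \$ & 0 & 0 & 0 & 1 & 2  & 3 & 1 & 1 & 1  \\
    $\Lstr[p]$ & 0  & 1 & 2 & 3 & 1 & \$ & 1 & 1 & 0 & 0
  \end{tabular}
  \caption{The index of $T = \mathtt{abbabbcbc}$, the example text of~\cite{NI}.
    For $P = \mathtt{abb}$ we have $K(\mathtt{b}) = [0..\infty)$,
    $K(\mathtt{bb}) = \{0\}$ and $K(\mathtt{abb}) = [2..\infty)$.
    Backward search goes from $[1..10]$ to $[2..10]$, $[3..4]$ and $[6..7]$,
    so $P$ occurs at positions $1$ and $4$.}
  \label{fig:example}
\end{figure}

\begin{lemma}\label{lem:step}
  \leavevmode
  \begin{enumerate}
    \item[(a)] Let $x$ be a non-empty string and $K = K(x)$. Suppose that the
      $x[2..]$-interval is $[b..e] \ne \emptyset$, and put
      $r = \rank_{\Lstr}(b-1, K)$ and $r' = \rank_{\Lstr}(e, K)$.
      The $x$-interval is empty if $r = r'$, and otherwise equals
      \[
        [\select_{\Fstr}(r+1, K)\,..\,\select_{\Fstr}(r', K)].
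      \]
    \item[(b)] If $\Lstr[p] = k \ne \$$, then
      $\LF(p) = \select_{\Fstr}(\rank_{\Lstr}(p, k), k)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) Let $Y$ be the set of non-empty suffixes with a label in $K$.
  By the definition of $\Lstr$, the value $\cmp(y[2..], x[2..])$ is $-1$ for
  exactly $r$ members $y$ of $Y$, and $0$ for exactly $r' - r$ of them.
  By Lemma~\ref{lem:cmp}(b), the same holds for $\cmp(y, x)$. So the members of
  $Y$ in the $x$-interval are the $(r+1)$-th to the $r'$-th in row order, and
  $\select_{\Fstr}$ returns their rows. By Lemma~\ref{lem:cmp}(a), the
  $x$-interval contains no other suffix.

  (b) Since $\lambda(x) \in K(x)$ for every non-empty $x$,
  Lemma~\ref{lem:cmp}(b) shows that two suffixes with label $k$ keep their order
  when their first characters are deleted. Hence, for every $r$, the $r$-th $k$ in
  $\Lstr$ and the $r$-th $k$ in $\Fstr$ were written by the same suffix.
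\end{proof}

We can now prove the main results. Note that
$4n \le 2n \lg \min(\sigma, \lg n) + 2n$ for $\sigma \ge 2$, and that the
right-hand side is $2n$ for $\sigma = 1$. The following bounds therefore imply
those of~\cite{NI} for every alphabet.

\begin{theorem}\label{theo:count}
  Every text $T$ of length $n$ has an index of $4n + o(n)$ bits that counts the
  occurrences, under pal-matching, of any pattern $P$ of length $m$ in $O(m)$
  time. If $\sigma = 1$, the index takes $n + o(n)$ bits.
\end{theorem}
\begin{proof}
  Remove the single $\$$ from each of $\Lstr$ and $\Fstr$ and remember where it
  was, so that positions can be adjusted in constant time. We store the two unary
  layouts with constant-time access, $\rank$ and $\select$, as
  Lemma~\ref{lem:unary} requires.

  By Lemma~\ref{lem:sum}, the layout of $\Lstr$ has at most $3n$ bits, and the
  part $U_2 U_3 \cdots$ of the layout of $\Fstr$ has
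  $\sum_i \max(\lambda(T[i..]) - 1, 0) \le n$ bits. If $\sigma = 1$, all labels
  are $0$ and these lengths are $n$ and $0$. We store both bit vectors by
  Theorem~\ref{theo:bits}.

  The remaining part $U_0 U_1$ for $\Fstr$ is almost free. For a suffix $y$ with
  $|y| \ge 3$ we have $g(y[..3]) = 2$, so
  $\min(\lambda(y), 2) = \lambda(y[..3])$ is determined by the first six bits of
  $\code(y)$. Rows that share these bits are consecutive, and only three suffixes
  are shorter. Hence the sequence of values $\min(\Fstr[p], 2)$ has $O(1)$ runs,
  and so has $U_0 U_1$. A list of these runs takes $O(\lg n)$ bits and answers the
  three queries in constant time. This proves the space bound.

  Given $P$, compute the sets $K(P[i..])$ by Lemma~\ref{lem:stack}. Start from the
  interval $[1..n+1]$ of the empty string and apply Lemma~\ref{lem:step}(a) to
  $x = P[i..]$ for $i = m, \dots, 1$. If an interval becomes empty, then a suffix
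  of $P$ does not occur and we return $0$. Otherwise we return the size of the
  last interval. By Lemmas~\ref{lem:unary} and~\ref{lem:sum}, the time is
  $O\bigl(\sum_{i=1}^{m} (1 + \lambda(P[i..]))\bigr) = O(m)$.
\end{proof}

\begin{theorem}\label{theo:locate}
  For any $\Delta \in [1..n]$, adding $\frac{n}{\Delta} \lg n + n + o(n)$ bits to
  the index of Theorem~\ref{theo:count} allows us to report all $\occ$
  occurrences of $P$ in $O(m + \Delta \occ)$ time.
\end{theorem}
\begin{proof}
  We sample $\SA$ as in~\cite{FM}, but space the samples by cost rather than by
  distance. For $i \in [1..n+1]$ let $W(i) = \sum_{t < i} (1 + \lambda(T[t..]))$,
  which is at most $3n$ by Lemma~\ref{lem:sum}.
  By Lemmas~\ref{lem:unary} and~\ref{lem:step}(b), moving from the row of
  $T[i..]$ to that of $T[i-1..]$ takes $O(W(i) - W(i-1))$ time.

  Split $[1..n+1]$ into segments according to the value of
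  $\lfloor W(i) / (6\Delta) \rfloor$, and sample the first position of each
  segment. There are at most $\frac{n}{2\Delta} + 1$ samples. We list them in row
  order, using $\lceil \lg (n+1) \rceil \le 2 \lg n$ bits each, and mark their
  rows in a bit vector stored by Theorem~\ref{theo:bits}. This fits in the stated
  space, and one $\rank$ query finds the sample of a marked row.

  Compute the $P$-interval in $O(m)$ time. From each of its rows $p$, apply $\LF$
  until the current row is marked, and report that row's sample plus the number of
  steps taken. The walk stays in the segment of $\SA[p]$, within which $W$ varies
  by less than $6\Delta$. It therefore takes $O(\Delta)$ time.
\end{proof}

\section{Conclusions and future work}
Counting failed extensions of palindromes gives a short proof of the theorems
of~\cite{NI} and an index whose size does not depend on the alphabet.
A single search step no longer takes constant time, but the bounds for whole
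queries still hold in the worst case.

For $\sigma \ge 2$ the size is optimal up to a constant factor. Indeed, no two of
the $2^{n-1}$ binary texts with a fixed first character pal-match, since their
palindromes of length two differ. Counting queries of length $n$ tell them apart,
so $n - O(1)$ bits are necessary. We leave open the best constant, and in
particular whether an index can match the $3n$ bits that suffice to encode the
palindromic structure of the text~\cite{MIS}.

\end{document}
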